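\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Universal unfoldings of stable maps\\ into almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{proposition}[PARA]{Proposition}
\newtheorem{definition}[PARA]{Definition}
\newtheorem{example}[PARA]{Example}
\newcommand{\para}{\begin{PARA}\rm}
\newcommand{\arap}{\end{PARA}}
\newcommand{\dfn}{\begin{definition}\rm}
\newcommand{\nfd}{\end{definition}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\em #2}\par\smallskip\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
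\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Robbin and Salamon~\cite{RS} built the charts of the Deligne--Mumford
orbifold from a universal property. Their main theorem says that the
marked nodal Riemann surfaces which have a universal unfolding are
exactly the stable ones. A curve is the same thing as a map from a
curve to a point, and with Ruan~\cite{RRS} they extended the theorem
to regular stable maps into an integrable complex manifold. Here we
extend it to all stable maps into all almost complex manifolds, and we
determine exactly how smooth the universal unfolding is.

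The difficulty lies at the nodes. Near a node a family of curves has
the form $xy=z$, and the question is how a $J$-holomorphic map on
this curve depends on the {\em gluing parameter} $z$ at $z=0$.
Fukaya, Oh, Ohta and Ono~\cite{FOOO} prove exponential decay estimates
and obtain smooth charts by using the reciprocal of the neck length in
place of $|z|$. They remark that, for nonintegrable $J$, the Kuranishi
maps or the coordinate changes are probably not smooth in $z$ itself.
Hofer, Wysocki and Zehnder~\cite{HWZ} and Castellano~\cite{CA} also
reparametrize $z$. Swaminathan~\cite{SW} proves a universal property
with continuity in $z$. The strongest regularity theorem known to us
is due to Parker~\cite{PARKER}, who obtains families of class
$C^{\infty,\underline1}$: the deviation from the nodal map is
$O(|z|^\delta)$ for every $\delta<1$, and so are all its derivatives
along $z\p_z$ and $\bar z\p_{\bar z}$. Pardon~\cite{PARDON} describes a
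related program in the setting of log smooth manifolds. These results
stop short of the first order term in $z$.

We find the expansion to all orders. Put
$$
\ell(z):=\log|z|^2,\qquad \LL:=\{(z,w)\in\C^2: w=z\ell(z)\}.
$$
Call a function on a subset of $\C^k\times\R^q$ {\em $\ell$-smooth} if
it is locally of the form
$$
F\bigl(z_1,\,z_1\ell(z_1),\,\dots,\,z_k,\,z_k\ell(z_k),\,\tau\bigr)
$$
with $F$ smooth, i.e.\ if it is smooth on the corresponding subset of
$\LL^k\times\R^q$. An unfolding of a $J$-holomorphic map is a family of
such maps containing it. It is {\em universal} if it is $\ell$-smooth,
if every continuous unfolding is induced from it by a unique germ of a
morphism, and if this morphism is $\ell$-smooth whenever the given
unfolding is. Section~\ref{sec:univ} has the precise definitions.

\begin{quote}
\noindent{\bf Theorem~A.} {\em Let $(M,J)$ be any almost complex manifold.
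A marked nodal $J$-holomorphic map into $M$ has a universal unfolding
if and only if it is stable. The base is the zero set of an
$\ell$-smooth map.}
\end{quote}

This is Theorem~\ref{thm:exist} below. There is no transversality
hypothesis. Near a node the universal map is a smooth function of $x$,
$y$, $x\ell(x)$, $y\ell(y)$ and the remaining parameters. When $M$ is a
point the unfolding is the one in~\cite{RS}, and we use that case in
the proof.

\begin{quote}
\noindent{\bf Theorem~B.} {\em For a regular stable map with $k$ nodes the
base is an open subset of $\LL^k\times\R^{q'}$, of the expected dimension.}
\end{quote}

This is Theorem~\ref{thm:regular}. Thus the regular part of the moduli
space has a canonical atlas of orbifold charts in which the $z_i$ are
coordinates, and in which the transition maps and the evaluation maps
are $\ell$-smooth. In particular these maps have modulus of continuity
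$O(\delta\log(1/\delta))$.

One would like to replace `$\ell$-smooth' by `smooth' in these theorems.
This is impossible. Let $\cN$ be the Nijenhuis tensor of $J$. The
{\em Nijenhuis vector} of a map $u$ at a node is $\cN(\p_xu,\p_yu)$,
where $x$ and $y$ are coordinates on the two branches.

\begin{quote}
\noindent{\bf Theorem~C.} {\em A node with nonzero Nijenhuis vector cannot
be smoothed over the family $xy=z$ by a map with modulus of continuity
$o(\delta\log(1/\delta))$. The universal unfolding of a regular stable map
is $C^1$ if and only if it is Lipschitz, and this holds if and only if
the Nijenhuis vectors of all its fibers vanish. If all the Nijenhuis
vectors of a stable map are nonzero, then near that map every
$\ell$-smooth function on the base is a smooth function of the
Deligne--Mumford coordinates and finitely many evaluation maps.}
\end{quote}

This is Theorem~\ref{thm:sharp}. By the last assertion, no smaller
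class of functions which is closed under composition with smooth
functions will do in Theorem~A. Example~\ref{ex} exhibits the logarithm
in closed form on a closed symplectic $6$-manifold, and confirms the
expectation in~\cite{FOOO} for interior nodes.

Here is an outline of the proof. On the curves $xy=z$ the
Cauchy--Riemann operator is the vector field
$\bar D=\bar x\p_{\bar x}-\bar y\p_{\bar y}$, which kills $\bar z$. The
quadratic part of the equation contains the resonant term
$\frac14\bar z\,\cN(\p_xu,\p_yu)$, and so the solution contains
$\bar z\ell(x)$ or $\bar z\ell(y)$. The same mechanism produces the
logarithms in Dulac's expansion at a resonant saddle. In
Section~\ref{sec:algebra} we construct a Banach algebra of functions on
the bidisk in which each logarithm comes with a factor $z$ or $\bar z$,
and an ideal on which $\bar D$ has a bounded right inverse. One
application of the implicit function theorem then solves the equation
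on all the curves $xy=z$ at once (Section~\ref{sec:local}). In
Section~\ref{sec:hardy} we match these solutions with maps on the rest
of the curve. There $z$ and $w=z\ell(z)$ are treated as independent
variables, so that the ordinary implicit function theorem applies again.

The matching by Hardy decompositions is the method of~\cite{RS,RRS}.
Obstruction spaces and stabilizing slices are used as in~\cite{FO}.
Expansions with logarithms and conormal remainders are familiar from the
work of Melrose~\cite{ME}. We do not treat boundary nodes, and we do not
reprove the compactness or the Hausdorff property of the moduli space.

\medskip\noindent{\bf Notation.}
Throughout, $(M,J)$ is a smooth almost complex manifold without boundary
of real dimension $2m$, and
$$
\cN(X,Y):=[JX,JY]-J[X,JY]-J[JX,Y]-[X,Y],
$$
where $[X,Y]=dY\cdot X-dX\cdot Y$. The closed unit disk is $\D$, and
$$
N_z:=\{(x,y)\in\D^2:xy=z\},\qquad |z|<1.
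$$
Standard facts about Cauchy--Riemann operators (index, unique
continuation, elliptic regularity) are taken from~\cite{MS}.

\section{Functions of $z$ and $z\log|z|$}\label{sec:ell}

In this section we collect the properties of $\ell$-smooth functions
which are needed later.

\para\label{ell}
A function on a subset of a manifold is called {\bf smooth} (or $C^r$)
if it is locally the restriction of a smooth (or $C^r$) function. We
identify $\LL$ with $\C$ as a topological space by the first coordinate.
A function on a subset of $\C^k\times\R^q$ is {\bf $\ell$-smooth} (or
$\ell$-$C^r$) if it is smooth (or $C^r$) on the corresponding subset of
$\LL^k\times\R^q$. A complex valued function $\zeta$ is a smooth map to
$\LL$ if $\zeta$ and $\zeta\ell(\zeta)$ are both smooth. Every nowhere
vanishing smooth function is a smooth map to $\LL$. So is the product of
two smooth maps to $\LL$, because
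$$
\zeta\zeta'\ell(\zeta\zeta')=\zeta'\cdot\zeta\ell(\zeta)+\zeta\cdot\zeta'\ell(\zeta').
$$
\arap

\para\label{dw}
Let $f$ be the restriction of a smooth function $F(z,w,\tau)$ to an
open subset of $\LL^k\times\R^q$. Taylor's formula in $(z_i,w_i)$ gives
an asymptotic expansion
\begin{equation}\label{eq:exp}
f\sim\sum_{j\le a+b}f_{abj}\,z_i^a\bar z_i^b\ell(z_i)^j\qquad(z_i\to0),
\end{equation}
locally uniformly in the other variables. The coefficients depend only
on $f$. In particular the derivative of $F$ with respect to $w_i$ at a
point with $z_i=0$ depends only on $f$. It is a real linear function on
$\C$, and we denote it by $\p_{w_i}f$.

If $\p_{w_i}f$ vanishes along $z_i=0$ for each $i$, then $f$ is $C^1$ in
the ordinary sense. Indeed, in that case $\p_{w_i}F=O(|z_i\ell(z_i)|)$
on $\LL^k\times\R^q$, while the first derivatives of $z_i\ell(z_i)$ are
$O(|\ell(z_i)|)$. So the first derivatives of $f$ extend continuously
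over $z_1\cdots z_k=0$.
\arap

\begin{lemma}\label{le:borel}
A function on an open subset of $\C^k\times\R^q$ which is $\ell$-$C^r$
for every $r$ is $\ell$-smooth.
\end{lemma}

\begin{proof}
We use induction on $k$. After multiplying $f$ by a cutoff function and
using a partition of unity, we may assume that for each $r$ it is the
restriction of a compactly supported $C^r$ function $F_r$. Then $f$ has
an expansion~(\ref{eq:exp}) along each $z_i=0$. Each coefficient is a
linear combination of Taylor coefficients of $F_r$, for every large $r$.
By induction it is the restriction of a compactly supported smooth
function $F_{abj}$. Choose a homogeneous polynomial $p_{abj}$ of degree
$a+b$ in $z_i,w_i,\bar z_i,\bar w_i$ which restricts to
$z_i^a\bar z_i^b\ell(z_i)^j$, and a cutoff function $\chi$ equal to one
near the origin. As in Borel's theorem, the series
$$
G=\sum\chi(R_{abj}z_i,R_{abj}w_i)\,p_{abj}\,F_{abj}
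$$
converges in $C^\infty$ if the constants $R_{abj}$ grow fast enough.
The expansion of $f-G$ along $z_i=0$ vanishes.

Suppose that the expansion of $f$ along $z_{i'}=0$ vanishes for some
$i'\ne i$. The iterated expansions in $z_i$ and $z_{i'}$ are read off
from the Taylor coefficients of $F_r$, so they do not depend on the
order. Hence the expansion of each $F_{abj}$ along $z_{i'}=0$ vanishes,
and so does that of $G$.

After $k$ subtractions we may therefore assume that $f=O(d^n)$ for every
$n$, where $d:=\min_i|z_i|$. Where $d>0$ the function $f$ is smooth, and
its derivatives of order $n$ are $O(d^{-n})$. By interpolation on balls
of radius $d/2$, every derivative of $f$ is $O(d^n)$ for every $n$. So
$f$ is smooth in the ordinary sense.
\end{proof}

\section{Universal unfoldings}\label{sec:univ}

In this section we give the definitions, state the main theorems
precisely, and record what we use from~\cite{RS}.

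\dfn
A {\bf nodal map} is a connected marked nodal curve $C$ together with a
continuous map $u:C\to M$ which is $J$-holomorphic on the normalization
$(\Sigma,j)$. The marked points and the preimages of the nodes are the
{\bf special points}. The map is {\bf stable} if each component of
$\Sigma$ on which $u$ is constant has at least three special points in
genus zero, and at least one in genus one. Let $D_u$ be the linearized
Cauchy--Riemann operator, acting on sections of $u^*TM$ which are
continuous at the nodes. As in~\cite{RRS}, the map is {\bf regular} if
\begin{equation}\label{eq:reg}
(\hat u,\hat\jmath)\mapsto D_u\hat u+\tfrac12J\,du\circ\hat\jmath
\end{equation}
is surjective, where $\hat\jmath$ runs over the variations of $j$.
\nfd

\para\label{family}
A {\bf nodal family} in the sense of~\cite{RS} is a proper holomorphic
map $P'\to A'$ of complex manifolds with one dimensional fibers, which
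near each critical point has the form $(x,y,t)\mapsto(z,t)=(xy,t)$. The
marked points are disjoint holomorphic sections. A holomorphic morphism
of nodal families is a holomorphic map which takes fibers isomorphically
to fibers and preserves the marked points.

Such a morphism pulls back $x$, $y$, $z$ to the corresponding functions
multiplied by units, after possibly interchanging $x$ and $y$. This
follows from unique factorization, because the morphism preserves the
locus $xy=0$ and restricts to an isomorphism on each branch of a fiber.
By~\ref{ell}, the next definition is therefore independent of the choice
of the nodal coordinates.
\arap

\dfn
An {\bf unfolding} $(P\to A,v,a_0)$ consists of
\begin{itemize}
\item a metrizable space $A$ with a base point $a_0$,
\item the pullback $P$ of a marked nodal family $P'\to A'$ under a
continuous map $\psi:A\to A'$, and
\item a continuous map $v:P\to M$ which is $J$-holomorphic on each fiber.
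\end{itemize}
It is an unfolding of the nodal map $v|P_{a_0}$.

Suppose that $A$ is a subset of a manifold, that $\psi$ is smooth, and
that $z\circ\psi$ is a smooth map to $\LL$ for the gluing parameter $z$
of each node. Call a function on $P$ smooth if it is locally a smooth
function of the point of $A$, the point of $P'$ and, near a node, of
$x\ell(x)$ and $y\ell(y)$. The unfolding is {\bf $\ell$-smooth} if $v$
is smooth in this sense.
\nfd

\dfn
A {\bf fiber isomorphism} is an isomorphism of marked nodal curves which
intertwines the maps to $M$. A {\bf morphism} of unfoldings is a pair of
continuous maps $(\phi,\Phi)$, between the bases and between the total
spaces, such that $\Phi$ restricts to a fiber isomorphism from the fiber
over $a$ to the fiber over $\phi(a)$. A morphism of $\ell$-smooth
unfoldings is $\ell$-smooth if $\phi$ and $\Phi$ pull back smooth
functions to smooth functions.

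An $\ell$-smooth unfolding is {\bf universal} if the following holds for
every unfolding and every fiber isomorphism $f$ from its central fiber
to the given one. The map $f$ extends to a unique germ of a morphism,
and this morphism is $\ell$-smooth if the source unfolding is.
\nfd

\begin{theorem}[Existence]\label{thm:exist}
A nodal map $u_0$ has a universal unfolding if and only if it is stable.
If it is stable and has $k$ nodes, the base $B$ can be taken to be the
zero set of a smooth map on an open subset of some $\LL^k\times\R^{q''}$,
with the gluing parameters $z_i$ as the first $k$ coordinates. This
unfolding is universal at every point of $B$.
\end{theorem}

\begin{proof}
The `if' part is proved in Section~\ref{sec:proof}. The converse is
proved as in~\cite{RS}. If $u_0:C\to M$ is unstable, then $C$ has a
nontrivial one parameter group of automorphisms $g_\tau$ preserving
$u_0$ and the marked points. The constant unfolding $\R\times C$ then has
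the two morphisms $(\tau,p)\mapsto p$ and $(\tau,p)\mapsto g_\tau(p)$ to
any unfolding with central fiber $u_0$. Their germs at $\tau=0$ differ.
\end{proof}

\begin{theorem}[Regular maps]\label{thm:regular}
Suppose that $u_0$ is regular and stable, of arithmetic genus $g$ with
$n$ marked points. Then $B$ is, near the base point, diffeomorphic to an
open subset of $\LL^k\times\R^{q'}$ by a map preserving the $z_i$, and
$$
2k+q'=(2m-6)(1-g)+2\langle c_1(TM),[u_0]\rangle+2n.
$$
\end{theorem}

In this case we write $(z,\tau)$ for the coordinates on $B$. The total
space is then a manifold. Its coordinates are $(z,\tau)$ and a fiber
coordinate from the description in~\ref{RS}(a) below; near the $i$th
node $(x_i,y_i)$ replaces $z_i$ and the fiber coordinate. The family of
curves over $B$ is pulled back from a Deligne--Mumford chart $B_0$ for
the domain with some marked points added.

\begin{theorem}[Sharpness]\label{thm:sharp}
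{\bf (i)} Let $v$ be a map from a neighborhood of the origin in $\C^2$
to $M$ which is $J$-holomorphic on each curve $xy=z$ and has modulus of
continuity $o(\delta\log(1/\delta))$. Then $\cN(\p_xv,\p_yv)=0$ at the origin.

\smallskip\noindent{\bf (ii)} For the universal unfolding of a regular
stable map, in the above coordinates, the following are equivalent.
\begin{description}
\item[(a)] The map $B\to B_0$ and the universal map are $C^1$.
\item[(b)] The universal map is locally Lipschitz.
\item[(c)] The Nijenhuis vector vanishes at every node of every fiber.
\end{description}

\noindent{\bf (iii)} Suppose that $u_0$ is stable and that all its
Nijenhuis vectors are nonzero. Then near the base point every
$\ell$-smooth function on $B$ is a smooth function of the point of $B_0$
and of the values of the universal map along finitely many sections.
\end{theorem}

\para\label{RS}
We use the following results of~\cite{RS}. Every stable marked nodal
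curve $C$, with normalization $\Sigma$ and $k$ nodes, is the central
fiber of a marked nodal family $Q\to B_0$ with these properties.
\begin{description}
\item[(a)] $B_0$ is a neighborhood of the origin in a complex vector
space with coordinates $(z,t)$, where $z\in\C^k$. There is a smooth
family of complex structures $j_t$ on $\Sigma$, and there are disjoint
closed disks about the preimages of the nodes, free of marked points,
with coordinates $x_i,y_i$ which are holomorphic for all $j_t$. The fiber
$Q_{z,t}$ is obtained from $(\Sigma,j_t)$ by replacing the $i$th pair of
disks with $N_{z_i}$. Every variation of $j_0$ has the form
$\hat\jmath(\hat t)+\cL_Xj_0$, where $\hat\jmath(\hat t)$ is the derivative
of $j_t$ in a direction $\hat t$ and the vector field $X$ vanishes at the
special points.
\item[(b)] Every isomorphism from a fiber of a marked nodal family to a
fiber of $Q$ extends to a germ of a holomorphic morphism.
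\item[(c)] Let $b_\nu$ and $b_\nu'$ converge to $b\in B_0$. If
isomorphisms $Q_{b_\nu}\to Q_{b'_\nu}$ of marked curves converge to the
identity in $C^\infty$ away from the nodes, then they equal the identity
for large $\nu$.
\end{description}
Part~(a) is the construction in the proof of \cite[Theorem~5.6]{RS},
written in a smooth trivialization. Part~(b) is
\cite[Theorems~5.3 and~5.4]{RS}, and~(c) is \cite[Theorem~16.8]{RS}.

We also use that uniform convergence of $J$-holomorphic maps implies
$C^\infty$ convergence on compact sets away from the nodes. (Rescaling
at points where the gradients blow up would give a limit which is both
constant and nonconstant.) The same holds for smooth zeroth order
perturbations of the equation.
\arap

\section{An algebra of expansions}\label{sec:algebra}

In this section we construct the function space in which the equation
near a node will be solved.

\para
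Fix integers $K\ge1$ and $s\ge K+3$, and put $\alpha:=K+\frac34$ and
$\beta:=K+\frac14$. Give $Z:=\D\setminus0$ the cylindrical metric, and write
$x=e^{\sigma+\ii\theta}$, $y=e^{\sigma'+\ii\theta'}$ on $Z\times Z$. The
vector fields
$$
D:=x\p_x-y\p_y,\qquad \bar D:=\bar x\p_{\bar x}-\bar y\p_{\bar y}
$$
are tangent to the curves $N_z$. On the Fourier mode
$e^{\ii(n\theta+n'\theta')}$ the operator $D-\bar D$ is multiplication by
$\nu:=n-n'$. Call a monomial
$$
x^a\bar x^by^c\bar y^d\ell(x)^{j'}\ell(y)^{j}
$$
{\bf admissible} if $j+j'\le\rho:=\min(a,c)+\min(b,d)$. Let $\cP$ be the
span of the admissible monomials with $a+b\le K$ and $c+d\le K$. Put
\begin{align*}
\cA_1&:=\Bigl\{\textstyle\sum_{j\le c+d\le K}f_{cdj}(x)\,y^c\bar y^d\ell(y)^j
\ :\ f_{cdj}\in|x|^\alpha H^s(Z)\Bigr\},\\
\cA_2&:=\Bigl\{\textstyle\sum_{j\le a+b\le K}x^a\bar x^b\ell(x)^j\,g_{abj}(y)
\ :\ g_{abj}\in|y|^\beta H^s(Z)\Bigr\},\\
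\cA_{12}&:=|x|^\alpha|y|^\beta H^s(Z\times Z),\\
\cA&:=\cP\oplus\cA_1\oplus\cA_2\oplus\cA_{12}.
\end{align*}
The sum is direct, as one sees by letting $y$ and $x$ tend to zero in
turn. The $\cP$-component of an element of $\cA$ is its {\bf corner part}.

For $j\le a+b$ the function $x^a\bar x^b\ell(x)^j$ is a polynomial in $x$,
$w':=x\ell(x)$ and their conjugates. Fix such a polynomial, and do the
same for $y$ with $w'':=y\ell(y)$. By the Sobolev embedding theorem the
functions $f_{cdj}$, $g_{abj}$ and the elements of $\cA_{12}$ are of class
$C^K$ on $\D$, respectively $\D^2$. So there is a linear map
$u\mapsto\tilde u$, bounded from $\cA$ to $C^K$ on compact subsets of
$\D^2\times\C^2$, such that
\begin{equation}\label{eq:tilde}
u(x,y)=\tilde u(x,y,x\ell(x),y\ell(y)).
\end{equation}
\arap

\begin{lemma}\label{le:alg}
The space $\cA$ is a Banach algebra and is invariant under conjugation.
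The subspace $\cI:=\bar D\cP\oplus\cA_1\oplus\cA_2\oplus\cA_{12}$ is a
closed ideal.
\end{lemma}

\begin{proof}
Let $H^s_{\rm ul}$ be the space of functions whose $H^s$ norms on unit
cubes are bounded. Since $s\ge3$, it is an algebra and $H^s$ is a module
over it, on $Z$ and on $Z\times Z$. As $\cA\subset H^s_{\rm ul}$, the
product of $\cA$ with $\cA_{12}$ lies in $\cA_{12}$. The other products
are computed factor by factor, using three facts. The number $\rho$ is
superadditive. We have $\rho\le a+b$ and $\rho\le c+d$. A factor
$x^a\bar x^b\ell(x)^j$ with $a+b>K$ lies in $|x|^\alpha H^s(Z)$, and
similarly for $y$. Thus $\cA$ is an algebra, and the corner part of a
product is the truncated product of the corner parts.

For fixed $a,b,c,d$ the operator $\bar D$ acts on the polynomials of
degree at most $\rho$ in $\ell(x),\ell(y)$ as
$$
(b-d)+\frac{\p}{\p\ell(x)}-\frac{\p}{\p\ell(y)}.
$$
This is bijective if $b\ne d$. If $b=d$ its image consists of the
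polynomials of degree less than $\rho$. Hence $\bar D\cP$ is spanned by
the monomials in $\cP$ with $b\ne d$ or $j+j'<\rho$. The condition
$j+j'<\rho$ is preserved under multiplication by admissible monomials.
Suppose that a monomial with $b\ne d$ is multiplied by an admissible
monomial and the product has $b=d$. Then $b-d$ has opposite signs for the
two factors, so $\rho$ is strictly superadditive for this product. The
product therefore has $j+j'<\rho$. So $\cI$ is an ideal.
\end{proof}

\begin{lemma}\label{le:calc}
Let $G\in C_c^\infty(\C^m)$. Then $u\mapsto G(u)$ is a smooth map
$\cA^m\to\cA$. The corner part of $G(u)$ is obtained by substituting the
corner part of $u$ in the Taylor series of $G$ at $u(0,0)$ and truncating.
\end{lemma}

\begin{proof}
We use the classical method of polynomial growth. We claim that for real
$u$ in a bounded subset of $\cA$ the norm of $e^{\ii\tau u}$ is bounded
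by a polynomial in $|\tau|$. Write
$$
u=u(0,0)+u_1(x)+u_2(y)+u_3(x,y),
$$
where $u_1(0)=u_2(0)=0$ and $u_3$ vanishes on $xy=0$. It suffices to
treat each summand. We have $u_3^{K+1}\in\cA_{12}$ and
$$
e^{\ii\tau u_3}=\sum_{j\le K}\frac{(\ii\tau u_3)^j}{j!}
+(\ii\tau u_3)^{K+1}\int_0^1\frac{(1-t)^K}{K!}\,e^{\ii t\tau u_3}\,dt.
$$
By Moser's estimate the integral is $O((1+|\tau|)^s)$ in $H^s_{\rm ul}$.
This proves the claim for $u_3$. The same argument on $Z$ applies to
$u_1$ and $u_2$, since $u_1^{K+1}\in|x|^\alpha H^s(Z)$ and
$u_2^{K+1}\in|y|^\beta H^s(Z)$.

It follows that the Fourier integral
$G(u)=\int_{\R^{2m}}\hat G(\tau)e^{\ii\tau\cdot u}\,d\tau$ converges in
$\cA$ with all its derivatives with respect to $u$, uniformly on bounded
sets. The assertion about corner parts holds for exponentials, and hence
for $G$.
\end{proof}

\para
The boundary of $N_z$ consists of the circles $|x|=1$ and $|y|=1$. The
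{\bf Hardy data} $\Pi\gamma=(\xi,\eta)$ of a function $\gamma$ on these
circles are the part $\xi=\sum_{\nu\ge1}\xi_\nu x^\nu$ of its Fourier
series on the first circle and the part $\eta=\sum_{\nu\ge0}\eta_\nu y^\nu$
on the second. We identify $h=(\xi,\eta)$ with the function
$\xi(x)+\eta(y)$. On each $N_z$ this is the unique holomorphic function
with Hardy data $h$. Let $\cH$ be the space of Hardy data of class
$H^{s+1/2}$, and let
$$
\cX:=\{u\in\cA: Du\in\cA,\ \bar Du\in\cA\}
$$
with the graph norm. Then $\cH\subset\cX$ continuously.

For $u\in\cX$ the corner part of $\bar Du$ is $\bar D$ of the corner part
of $u$. (Compare the two decompositions of $\bar Du$ with $s-1$ in place
of $s$.) Hence $\ov{Du}=\bar D\bar u\in\cI$.
\arap

\begin{proposition}\label{prop:T}
There is a bounded linear operator $T:\cI\to\cX$ such that $\bar DTf=f$
and $Tf$ has zero Hardy data on every $N_z$.
\end{proposition}

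\begin{proof}
We first construct a right inverse $T_0$ on each summand of $\cI$, and
then correct its Hardy data.

\step{1}{The summand $\cA_{12}$.}
Divide by the weight $|x|^\alpha|y|^\beta$ and consider one Fourier mode.
Since $\alpha-\beta=\frac12$, the equation $\bar Du=f$ becomes
$$
(\p_\sigma-\p_{\sigma'})u-(\nu-\tfrac12)u=2f,\qquad\sigma,\sigma'\le0.
$$
For $\nu\ge1$ take the solution which vanishes on $\sigma=0$, namely
$$
u(\sigma,\sigma')=-2\int_0^{-\sigma}e^{-(\nu-1/2)t}f(\sigma+t,\sigma'-t)\,dt.
$$
By Young's inequality $|\nu-\frac12|\,\|u\|_{L^2}\le2\|f\|_{L^2}$. The
formula commutes with $\p_{\sigma'}$. The equation expresses $\p_\sigma u$
in terms of $\p_{\sigma'}u$, $(\nu-\frac12)u$ and $f$, and
$|\nu-\frac12|\le1+|n|+|n'|$. By induction on the number of
$\sigma$-derivatives we get
$$
|\nu-\tfrac12|\,\|u\|_{H^s}\le C\|f\|_{H^s},
$$
where the norms include the angular derivatives and $C$ is independent of
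the mode. For $\nu\le0$ take the solution which vanishes on $\sigma'=0$
and argue symmetrically. This defines $T_0$ on $\cA_{12}$. Both $T_0$ and
$DT_0$ are bounded on $\cA_{12}$, and $T_0f$ has zero Hardy data.

\step{2}{The other summands.}
On the finite dimensional space $\bar D\cP$ choose any right inverse with
values in $\cP$. On $\cA_1$ we have
$$
\bar D\bigl(f\,y^c\bar y^d\ell(y)^j\bigr)
=(\bar x\p_{\bar x}f-d\,f)\,y^c\bar y^d\ell(y)^j-jf\,y^c\bar y^d\ell(y)^{j-1}.
$$
On the whole cylinder, conjugated by $|x|^\alpha$, the operator
$\bar x\p_{\bar x}-d$ has the symbol $\frac12(\ii\varsigma+\alpha-n)-d$,
with $(\varsigma,n)\in\R\times\Z$. This symbol does not vanish because
$\alpha\notin\Z$. Extending from $Z$, inverting, and restricting gives a
bounded right inverse $|x|^\alpha H^s(Z)\to|x|^\alpha H^{s+1}(Z)$. The
system is triangular in $j$, so we obtain $T_0$ on $\cA_1$ with
coefficients in $|x|^\alpha H^{s+1}(Z)$. The summand $\cA_2$ is treated in
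the same way. Thus $T_0:\cI\to\cX$ is a bounded right inverse of $\bar D$.

\step{3}{Correction of the Hardy data.}
For a function $u$ on $Z\times Z$ let $Hu=H_+u+H_-u$ be the function
which is holomorphic on each $N_z$, $z\ne0$, and has the same Hardy data
as $u$ there. Here $H_+u$ is the part with $\nu\ge1$. It depends only on
the values of $u$ on $|x|=1$. We claim that $H_+T_0:\cI\to\cX$ is bounded.

Write $T_0f=u'+u''$ with $u'\in\cP\oplus\cA_1$ and $u''\in\cA_2\oplus\cA_{12}$.
Let $\chi(x)$ be a cutoff function which equals one near $|x|=1$ and
vanishes for $|x|\le\frac12$. Then $\chi u''$ lies in $\cA_{12}$, and so
do its images under $D$ and $\bar D$. By Step~1 the same is true of
$$
H(\chi u'')=\chi u''-T_0\bar D(\chi u''),
$$
and hence of its Fourier projection $H_+(\chi u'')=H_+u''$.

Next, $u'$ is a sum of terms $g(x)y^c\bar y^d\ell(y)^j$ with
$j\le c+d\le K$ and $g$ of class $H^{s+1}$ near $|x|=1$. On the circle
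$|x|=1$ in $N_z$ such a term equals $z^c\bar z^d\ell(z)^jx^{d-c}g(x)$. So
$H_+$ maps it to $z^c\bar z^d\ell(z)^j\xi(x)$ with $\xi\in\cH$. The factor
$z^c\bar z^d\ell(z)^j$ lies in $\cP$ and is killed by $D$ and $\bar D$.
Hence the product lies in $\cX$. All these operations are bounded, and
the claim follows.

The same argument applies to $H_-$. Put $T:=T_0-HT_0$. The Hardy data of
$Tf$ vanish for $z\ne0$, and by continuity for $z=0$.
\end{proof}

\section{The local model}\label{sec:local}

In this section we describe all small $J$-holomorphic maps on the
curves $N_z$.

\para\label{mu}
Choose coordinates in $\C^m$ centered at a point of $M$, such that
$J(0)=\ii$. Near the origin the Cauchy--Riemann equation has the form
$\p_{\bar x}u=\mu(u)\ov{\p_xu}$, where $\mu$ is a smooth matrix valued
function with $\mu(0)=0$. Multiply $\mu$ by a cutoff function which equals
one near the origin, so that $\mu$ has compact support and
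$|\mu|\le\frac1{10}$. On $N_z$ the equation reads
\begin{equation}\label{eq:CR}
\bar Du=\mu(u)\ov{Du}.
\end{equation}
A function on $N_0$ is called $C^1$ if it is continuous and is $C^1$ on
each of the two disks.
\arap

\begin{lemma}[Uniqueness]\label{le:unique}
Let $v:N_z\to\C^m$ be a $C^1$ function with zero Hardy data such that
$|\bar Dv|\le\frac1{10}(|v|+|Dv|)$. Then $v=0$.
\end{lemma}

\begin{proof}
Suppose $z\ne0$. Let $\|v\|$ be the $L^2$ norm of $|x|^{-1/2}v$ in the
cylindrical metric. After conjugation by the weight, $2\bar D$ acts on
the mode $e^{\ii\nu\theta}$ as $\p_\sigma-(\nu-\frac12)$. The modes with
$\nu\ge1$ vanish at $\sigma=0$ and the others vanish at $\sigma=\log|z|$.
Young's inequality gives $|\nu-\frac12|\,\|v_\nu\|\le2\|\bar Dv_\nu\|$.
Hence $\|v\|\le4\|\bar Dv\|$ and $\|Dv\|\le5\|\bar Dv\|$. The hypothesis
now gives $\|\bar Dv\|\le\frac9{10}\|\bar Dv\|$, so $v=0$.

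If $z=0$, apply this argument first on the $y$-disk with the weight
$|y|^{1/2}$. Finiteness of the norm replaces the missing boundary
condition. So $v$ vanishes on that disk, and $v=O(|x|)$ on the $x$-disk.
Now apply the argument on the $x$-disk with the weight $|x|^{-1/2}$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $r\ge1$, $K:=r+3$ and $s:=r+6$. There are a ball $\cH_\delta$ about
the origin in $\cH^m$ and a smooth map $\cH_\delta\to\cX^m:h\mapsto u_h$
with the following properties.
\begin{description}
\item[(i)] On each $N_z$ the function $u_h$ is the unique $C^1$ solution
of~(\ref{eq:CR}) with Hardy data $h$. Its derivative with respect to $h$
in a direction $\hat h$ is the unique $C^1$ solution of the linearized
equation with Hardy data $\hat h$.
\item[(ii)] $u_h(x,y)$ is a $C^r$ function of $(h,x,y,x\ell(x),y\ell(y))$.
\item[(iii)] There is a $C^r$ map $\cT(z,w,h)$, defined for $|z|<\frac14$,
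$|w|<1$, $h\in\cH_\delta$, with values in the $H^{s+1/2}$ functions on the
two boundary circles, such that
$$
\Pi\cT(z,w,h)=h,\qquad \cT(z,z\ell(z),h)=u_h|\p N_z.
$$
\end{description}
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:alg} and~\ref{le:calc} the map $u\mapsto\mu(u)\ov{Du}$
is smooth from $\cX^m$ to $\cI^m$. It vanishes to second order at $u=0$.
By the implicit function theorem the equation
$$
u=h+T\bigl(\mu(u)\ov{Du}\bigr)
$$
has a small solution $u_h$ for small $h$. It depends smoothly on $h$, and
$\|u_h\|_\cX\le C\|h\|$. By Proposition~\ref{prop:T} it
solves~(\ref{eq:CR}) with Hardy data $h$ on each $N_z$.

Shrink $\delta$ so that $\sup|d\mu|\cdot\sup|Du_h|\le\frac1{10}$. If $u$
is another solution on $N_z$ with Hardy data $h$, then $v:=u-u_h$ satisfies
$$
\bar Dv=\mu(u)\ov{Dv}+(\mu(u)-\mu(u_h))\ov{Du_h}.
$$
So $v=0$ by Lemma~\ref{le:unique}. That lemma also applies to the
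linearized equation. This proves~(i), and~(ii) follows from~(\ref{eq:tilde}).

The point of~(iii) is that no derivatives are lost. We treat the circle
$|x|=1$; the other circle is similar. Choose radii
$\frac12=R_2<R_3<\dots<R_{s+1}<1$. We construct $C^r$ maps $U_j(z,w,h)$
with values in $H^j(\{R_j\le|x|\le1\})$ such that $\|U_j\|\le C\|h\|$ and
$$
U_j(z,z\ell(z),h)(x)=u_h(x,z/x).
$$
Since $\tilde u_h$ is of class $C^{r+3}$, we may start with
$$
U_2(z,w,h)(x):=\tilde u_h\Bigl(x,\frac zx,x\ell(x),\frac{w-z\ell(x)}x\Bigr).
$$

Suppose that $U_j$ is given and $j\le s$. Choose real cutoff functions
$\chi$ and $\chi'$ on $\D$ supported in $|x|>R_j$, with $\chi=1$ for
$|x|\ge R_{j+1}$ and $\chi'=1$ on the support of $\chi$. Consider the
linear equation
$$
\p_{\bar x}g-\chi'\mu(U_j)\ov{\p_xg}
=(\p_{\bar x}\chi)U_j-\mu(U_j)\ov{(\p_x\chi)U_j}
$$
on $\D$. Require the positive Fourier modes of $g|S^1$ to be those of
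$\xi$, where $h=(\xi,\eta)$, and the mean value of $g|S^1$ to be that of
$U_j$. For small $\delta$ this problem is a small perturbation of the
standard boundary value problem for $\p_{\bar x}$. So it is uniquely
solvable both in $H^{j+1}(\D)$ and in $H^j(\D)$. The coefficient and the
right hand side are $C^r$ functions of $(z,w,h)$ with values in $H^j$.
Hence $g$ is a $C^r$ function of $(z,w,h)$ with values in $H^{j+1}$. When
$w=z\ell(z)$ the function $\chi U_j$ is a solution in $H^j$, so it equals
$g$. Let $U_{j+1}$ be the restriction of $g$. The boundary value of
$U_{s+1}$ is the required component of $\cT$.
\end{proof}

\section{Hardy decompositions}\label{sec:hardy}

In this section we combine the local model with the equation on the rest
of the curve. We perturb the equation so that it becomes transverse.

\para\label{setup}
Let $u_0:C\to M$ be a stable map. On each nonconstant component choose
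three points, other than the special points, at which $du_0\ne0$. Call
these points $p_1,\dots,p_{n'}$ and add them to the marked points. The
curve $C$ is now stable. Let $Q\to B_0$ be as in~\ref{RS}. The part of
$\Sigma$ outside the disks is contained in every fiber of $Q$.

By unique continuation for the adjoint operator, the image of $D_{u_0}$
has a finite dimensional complement $E$ which consists of smooth forms
supported outside the disks. Extend each $e\in E$, linearly in $e$, to a
smooth family of $(j_t,J)$-antilinear maps
$\Theta_e(t,p,p'):T_p\Sigma\to T_{p'}M$ which vanish for $p$ near the disks.

Let $\hat\cM$ be the set of triples $c=(b,e,u)$, where $b\in B_0$,
$e\in E$, and $u:Q_b\to M$ is continuous, is smooth on the normalization,
and satisfies
\begin{equation}\label{eq:pert}
\bar\p_Ju=\Theta_e(u).
\end{equation}
Give $\hat\cM$ the topology of convergence of $b$ and $e$ and Hausdorff
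convergence of the graph of $u$ in $Q\times M$.

Let $L_c$ be the linearization of~(\ref{eq:pert}) in $(u,e)$, as an operator
from $W^{1,4}\times E$ to $L^4$, with sections continuous at the nodes.
By the Riemann--Roch theorem its index is
$$
q:=2m(1-g)+2\langle c_1(TM),[u_0]\rangle+\dim E
$$
for all $c$ near $c_0:=(0,0,u_0)$. The operator $L_{c_0}$ is onto, and its
kernel is that of $D_{u_0}$. By unique continuation we can choose a map
$u\mapsto\Lambda(u)\in\R^q$ such that $d\Lambda$ is injective on this
kernel, and each component of $\Lambda$ is a smooth function of the value
of $u$ at one point outside the disks. Call $c$ {\bf nondegenerate} if
$(L_c,d\Lambda)$ is bijective. Thus $c_0$ is nondegenerate.
\arap

\begin{proposition}\label{prop:chart}
The map $(b,e,u)\mapsto(b,\lambda):=(b,\Lambda(u))$ takes a neighborhood of
$c_0$ in $\hat\cM$ homeomorphically onto an open set
$\hat B\subset B_0\times\R^q$. All points of this neighborhood are
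nondegenerate. The function $e$ on $\hat B$ is $\ell$-smooth in the
coordinates $(z,t,\lambda)$. The tautological map $\hat v$ from the pullback
of $Q$ to $M$ is $\ell$-smooth as well.
\end{proposition}

\begin{proof}
Fix $r\ge1$ and a nondegenerate point $c=(b,e,u)$. In Steps~1--4 we prove
the assertions near $c$ with $\ell$-$C^r$ in place of $\ell$-smooth.

\step{1}{The matching equation.}
For each node of $Q_b$ choose coordinates on $M$ as in~\ref{mu}, centered
at the image of the node. Rescale the nodal coordinates $x_i,y_i$ by a
large factor. By~\ref{ell} this does not affect $\ell$-smoothness. We may
then assume that $u$ maps $N_0$ into the open set where $\mu$ was not
altered, and that its Hardy data lie in the ball $\cH_\delta$ of
Theorem~\ref{thm:local}.

Remove the interiors of the resulting necks $N_{z_i}$ from the fibers near
$Q_b$. Only the nodes of $Q_b$ are involved; the other gluing parameters
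are nonzero at $b$ and are ordinary smooth parameters. Identify what
remains with a fixed compact surface $\Omega$ by a smooth trivialization
which preserves $x_i$ and $y_i$ near the boundary and is the identity
outside the original disks. For $v\in H^{s+1}(\Omega,M)$ near $u|\Omega$ put
$$
\cF(v,e';b',w,\lambda):=\Bigl(\bar\p_Jv-\Theta_{e'}(v),\ \
v|\p\Omega-\cT\bigl(z',w,\Pi(v|\p\Omega)\bigr),\ \ \Lambda(v)-\lambda\Bigr).
$$
Here $b'=(z',t')$ determines the complex structure on $\Omega$. There is
one independent variable $w_i$ and one map $\cT$ for each node of $Q_b$.
The first component is of class $H^s$ and the second lies in
$\ker\Pi\subset H^{s+1/2}$. In local trivializations $\cF$ is a $C^r$ map
of Hilbert spaces.

Suppose that $\cF=0$ and $w_i=z_i'\ell(z_i')$. Let $h_i$ be the Hardy data
of $v$ on the boundary of the $i$th neck. Then $v$ and the maps $u_{h_i}$
have the same boundary values. They fit together to give a weak solution
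of~(\ref{eq:pert}) on $Q_{b'}$, which is smooth by elliptic regularity.

Conversely, let a point of $\hat\cM$ be close to $c$. Its restriction to
$\Omega$ is close to $u|\Omega$ in $H^{s+1}$, by the last paragraph
of~\ref{RS}. By Theorem~\ref{thm:local}(i) it equals some $u_h$ on each
neck. So it arises from a zero of $\cF$.

\step{2}{Let $\cF'$ be the derivative of $\cF$ in $(v,e')$ at a zero with
$w_i=z_i'\ell(z_i')$, and let $c'$ be the corresponding point of $\hat\cM$.
Then $\cF'$ and $(L_{c'},d\Lambda)$ have isomorphic kernels.}
An element of $\ker\cF'$ has the same boundary values as the derivatives
of the maps $u_{h_i}$ in the direction of its Hardy data. Together they
form an element of the kernel of $(L_{c'},d\Lambda)$. Conversely, by
Theorem~\ref{thm:local}(i), an element of that kernel is such a derivative
on each neck. So it restricts to an element of $\ker\cF'$. The two
constructions are inverse to each other.

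\step{3}{At $c$ the operator $\cF'$ is bijective.}
It is injective by Step~2. We solve
$\cF'(\hat v,\hat e)=(\omega,\gamma,\hat\lambda)$. Subtracting the image of
a section with boundary values $\gamma$, we may assume that $\gamma=0$.
Extend $\omega$ by zero over the necks. By nondegeneracy there is a pair
$(\hat u,\hat e)$ with $L_c(\hat u,\hat e)=\omega$ and
$d\Lambda\,\hat u=\hat\lambda$.

The section $\hat u$ is of class $H^{s+1}$ on each side of $\p\Omega$. To
see this, differentiate the equation along the boundary circles, and then
use the equation to recover the normal derivatives. On each neck $\hat u$
solves the homogeneous linearized equation. By Theorem~\ref{thm:local}(i)
it is a derivative of $u_h$ there. So $(\hat u|\Omega,\hat e)$ is the
required solution.

\step{4}{The assertions hold near $c$ with $\ell$-$C^r$ in place of $\ell$-smooth.}
By the implicit function theorem the zeros of $\cF$ near $c$ form the
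graph of a $C^r$ map $(b',w,\lambda)\mapsto(v,e')$. Restrict this map to
$w_i=z_i'\ell(z_i')$. By Step~1 this gives a continuous inverse of
$(b,\Lambda)$ whose image is a neighborhood of $c$ in $\hat\cM$.

The function $e'$ is $\ell$-$C^r$. So is the tautological map over the
interior of $\Omega$, because $H^{s+1}\subset C^r$. Over the interiors of
the necks it is $\ell$-$C^r$ by Theorem~\ref{thm:local}(ii). To cover
$\p\Omega$, repeat the construction with smaller necks. This gives the same
family, since the family is the inverse of $(b,\Lambda)$.

The operator $\cF'$ remains bijective near $c$. By Step~2 the operator
$(L_{c'},d\Lambda)$ is injective for $c'$ near $c$. It has index zero, so
$c'$ is nondegenerate.

\step{5}{Conclusion.}
Apply Step~4 at $c_0$ with $r=1$ to obtain $\hat B$. Then apply it at every
point of $\hat B$ with every $r$. The coordinates $(b,\lambda)$ are the same
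each time, so $e$ and $\hat v$ are $\ell$-$C^r$ for every $r$. The total
space is locally an open subset of a product of copies of $\LL$ and $\R$;
near the $i$th node, $(x_i,y_i)\in\LL^2$ replaces $z_i$. So
Lemma~\ref{le:borel} applies.
\end{proof}

\section{Proofs of the existence theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}.]
Let $u_0$ be stable and use the notation of Section~\ref{sec:hardy}. For
each added point $p_j$ choose a smooth map $G_j:M\to\R^2$ such that
$G_j\circ u_0$ vanishes at $p_j$ and is a local diffeomorphism there.
Shrink $\hat B$ so that $G_j\circ u$ is a local diffeomorphism at $p_j$ for
all points of $\hat B$. Define
$$
\kappa:=\bigl(e,\,G_1(u(p_1)),\dots,G_{n'}(u(p_{n'}))\bigr),\qquad
B:=\kappa^{-1}(0)\subset\hat B.
$$
By Proposition~\ref{prop:chart} the map $\kappa$ is $\ell$-smooth. The
pullback of $Q$ to $B$, with the map $\hat v$ and without the added marked
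points, is an $\ell$-smooth unfolding. Fix any point of $B$. Let
$(P\to A,v,a_0)$ be an unfolding, pulled back from $P'\to A'$, and let $f$
be a fiber isomorphism from $P_{a_0}$ to the fiber over this point.

\step{1}{The map $f$ extends to a morphism.}
Away from the nodes the fiber derivatives of $v$ are continuous in $a$.
So for $a$ near $a_0$ there is a unique point $p_j(a)\in P_a$ near
$f^{-1}(p_j)$ at which $G_j\circ v=0$, and it depends continuously on $a$.

Let $A''$ be a small neighborhood of $(p_j(a_0))_j$ in the $n'$-fold fiber
product of $P'$ over $A'$. It is a complex manifold. The pullback of $P'$
to $A''$ is a nodal family with $n'$ more sections, and $P$ with the
sections $p_j(a)$ is pulled back from it. By~\ref{RS}(b) the map $f$ extends
to a holomorphic morphism from this family to $Q$. Composing, we obtain a
continuous map $a\mapsto b(a)\in B_0$ and a continuous family of isomorphisms
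$\Phi_a:P_a\to Q_{b(a)}$ with $\Phi_a(p_j(a))=p_j$.

Put $u_a:=v\circ\Phi_a^{-1}$. Then $a\mapsto(b(a),0,u_a)$ is a continuous
map to $\hat\cM$. Near $a_0$ it takes values in the open subset $\hat B$,
and there $\kappa=0$. So $\phi(a):=(b(a),\Lambda(u_a))$ and the maps
$\Phi_a$ form a morphism.

\step{2}{If the unfolding over $A$ is $\ell$-smooth, so is this morphism.}
Apply the implicit function theorem to a smooth local extension of
$G_j\circ v$. It shows that $p_j(a)$ is smooth in $a$, and hence so is
$b(a)$. By~\ref{family} and~\ref{ell}, the functions $z_i$, $x_i$, $y_i$ pull
back to smooth maps to $\LL$. Finally $\Lambda(u_a)$ is smooth in $a$, since
it is obtained by evaluating $v$ along smooth sections which avoid the nodes.

\step{3}{The germ of the morphism is unique.}
Let $(\phi',\Phi')$ be another extension of $f$. The points
$(\Phi_a')^{-1}(p_j)$ tend to $f^{-1}(p_j)$ as $a\to a_0$, and
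$G_j\circ v$ vanishes at them. So they equal $p_j(a)$ for $a$ near $a_0$.
Hence the maps $\Phi_a'\circ\Phi_a^{-1}$ are isomorphisms between fibers of
$Q$ which preserve all the marked points, including the added ones. They
tend to the identity as $a\to a_0$. By~\ref{RS}(c) they equal the identity
for $a$ near $a_0$. Thus $\phi'(a)$ and $\phi(a)$ have the same components
$b$ and $u$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}.]
We show that the derivative of $\kappa$ with respect to $(t,\lambda)$ is
onto at $c_0$. Since $c_0$ is nondegenerate, the derivatives of $(t,u,e)$
in these directions are exactly the solutions of
\begin{equation}\label{eq:tang}
D_{u_0}\hat u+\tfrac12J\,du_0\circ\hat\jmath(\hat t)=\hat e.
\end{equation}
Let $X$ be a vector field on $\Sigma$ which vanishes at the preimages of
the nodes. Then $(du_0X,\cL_Xj_0)$ lies in the kernel of~(\ref{eq:reg}).
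So by~\ref{RS}(a) any pair $(\hat u,\hat\jmath)$ can be modified to have
$\hat\jmath=\hat\jmath(\hat t)$, without changing its image
under~(\ref{eq:reg}) or the values $\hat u(p_j)$.

By regularity it follows that~(\ref{eq:tang}) is solvable for every $\hat e$.
Now modify the pair $(du_0X,\cL_Xj_0)$ in the same way, where the values
$X(p_j)$ are arbitrary. This gives solutions of~(\ref{eq:tang}) with
$\hat e=0$ and with arbitrary values $dG_j\,\hat u(p_j)$. So the derivative
is onto.

Apply the implicit function theorem to a smooth extension of $\kappa$ in
the variables $(z,w,t,\lambda)$. It expresses $\dim E+2n'$ of the real
coordinates of $(t,\lambda)$ as smooth functions of $z$, $w$ and the
remaining coordinates $\tau$. Restricting to $w_i=z_i\ell(z_i)$ identifies
$B$ with an open subset of $\LL^k\times\R^{q'}$. Since
$\dim_\R B_0=6g-6+2n+2n'$, we have
$$
2k+q'=\dim_\R B_0+q-\dim E-2n',
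$$
and this is the stated dimension.
\end{proof}

By universality, every fiber isomorphism between two of these unfoldings
extends to a unique germ of an $\ell$-smooth isomorphism. These germs are
the transition maps of the atlas mentioned in the introduction. They form
an etale groupoid in the same way as in \cite[Section~6]{RS}.

\section{The Nijenhuis tensor}\label{sec:sharp}

In this section we compute the first logarithmic term and prove
Theorem~\ref{thm:sharp}.

\begin{lemma}\label{le:jump}
In the situation of Theorem~\ref{thm:local}, suppose that $u_h(0,0)=0$. Let
$U:=\p_xu_h(0,0)$ and $V:=\p_yu_h(0,0)$. For fixed nonzero $x$ and $y$ we
have, as $z\to0$,
\begin{align*}
u_h(x,z/x)&=u_h(x,0)+Y_1(x)\bigl(z\ell(z)\bigr)+O(|z|),\\
u_h(z/y,y)&=u_h(0,y)+Y_2(y)\bigl(z\ell(z)\bigr)+O(|z|),
\end{align*}
where $Y_1(x)$ and $Y_2(y)$ are real linear maps $\C\to\C^m$. The functions
$Y_1$ and $Y_2$ extend continuously to the origin, and
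$$
\bigl(Y_2(0)-Y_1(0)\bigr)\omega=\tfrac14\,\bar\omega\,\cN(U,V),\qquad\omega\in\C.
$$
\end{lemma}

\begin{proof}
The logarithmic terms of lowest degree in the corner part of $u_h$ are
$$
c_1\bar z\ell(x)+c_2\bar z\ell(y)+c_3z\ell(x)+c_4z\ell(y).
$$
Expand $u_h$ in $y$ for fixed $x$. By admissibility the coefficient of
$\bar y\ell(y)$ is $\bar x(c_2+O(|x|))$, and that of $y\ell(y)$ is
$x(c_4+O(|x|))$. Substituting $y=z/x$ gives the first expansion, with
$Y_1(0)\omega=c_2\bar\omega+c_4\omega$. In the same way we get the second,
with $Y_2(0)\omega=c_1\bar\omega+c_3\omega$.

Now compare the terms of degree two in the corner parts
of~(\ref{eq:CR}). On the left, $\bar z$ and $z$ have the coefficients
$c_1-c_2$ and $c_3-c_4$. Since $\mu(0)=0$, the linear part of $u_h$ is $xU+yV$.
By Lemma~\ref{le:calc} the part of degree two on the right is
$$
\bigl(d\mu(0)(xU+yV)\bigr)(\bar x\bar U-\bar y\bar V).
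$$
Let $\mu''$ be the complex antilinear part of $d\mu(0)$. We find
$$
c_3-c_4=0,\qquad c_1-c_2=\mu''(V)\bar U-\mu''(U)\bar V.
$$
Finally $J(\zeta)X=\ii X-2\ii\mu(\zeta)\bar X+O(|\zeta|^2)$. Hence
$(\p_{\ii U}J)V-\ii(\p_UJ)V=-4\mu''(U)\bar V$ at the origin. The vector
$\cN(U,V)$ is this expression minus the one with $U$ and $V$ interchanged.
So
\begin{equation}\label{eq:N}
\cN(U,V)=4\bigl(\mu''(V)\bar U-\mu''(U)\bar V\bigr),
\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{le:global}
Let $c=(b,e,u)\in\hat B$ be a point with $z_i=0$, and let $\cN_i$ be its
Nijenhuis vector at the $i$th node. For $\omega\in\C$ the section
$Y:=\p_{w_i}\hat v(\omega)$, defined on $Q_b$ away from the nodes, extends
continuously to the normalization. Its jump is $\frac14\bar\omega\cN_i$ at the
$i$th node and zero at the other nodes. If $\cN_i=0$, then $\p_{w_i}\hat v$
and $\p_{w_i}e$ vanish at $c$.
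\end{lemma}

\begin{proof}
Use the decomposition at $c$ from the proof of Proposition~\ref{prop:chart}.
On each neck $\hat v=u_h$, where $h$ is a $C^1$ function of $(b,w,\lambda)$.
The variation of $h$ contributes to $Y$ a section which is continuous at
the node. On the $i$th neck there is the further contribution $Y_1\omega$ or
$Y_2\omega$ of Lemma~\ref{le:jump}. The product $\bar\omega\cN_i$ is unchanged
when the nodal coordinates are rescaled. This proves the first assertion.

Apply $\p_{w_i}$ to~(\ref{eq:pert}) and to the identity $\Lambda(u)=\lambda$.
It follows that $(Y,\p_{w_i}e(\omega))$ solves the linearized equation away
from the nodes, and that $d\Lambda\,Y=0$. Since $Y$ is continuous on the
normalization, its singularities are removable. If $\cN_i=0$ there are no
jumps, so this pair lies in the kernel of $(L_c,d\Lambda)$. That kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.]
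We prove~(i). Choose coordinates as in~\ref{mu} centered at $v(0,0)$, and
rescale $x$ and $y$. By Theorem~\ref{thm:local}(i) we then have
$v|N_z=u_{h(z)}|N_z$ for small $z$, where $h(z)$ denotes the Hardy data of
$v|N_z$. By hypothesis
$$
v(x,z/x)-v(x,0)=o(|z\ell(z)|)
$$
uniformly for $x$ in an annulus about the unit circle. The difference
satisfies a linear elliptic equation whose coefficients are bounded with
all their derivatives. So the same estimate holds in $C^{s+1}$ on the unit
circle, and likewise on the circle $|y|=1$. Hence
$h(z)-h(0)=o(|z\ell(z)|)$, and therefore $u_{h(z)}-u_{h(0)}=o(|z\ell(z)|)$
uniformly on $\D^2$. It follows that for each fixed $x\ne0$
$$
u_{h(0)}(x,z/x)-u_{h(0)}(x,0)=o(|z\ell(z)|).
$$
Thus $Y_1=0$ in Lemma~\ref{le:jump} with $h=h(0)$. Similarly $Y_2=0$. So
$\cN(U,V)=0$.

We prove~(ii). Clearly (a) implies~(b). To see that (b) implies~(c),
consider a point of $B$ with $z_i=0$. Keep all coordinates other than $z_i$
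fixed and apply~(i) near the $i$th node.

Assume~(c). By Lemma~\ref{le:global}, $\p_{w_i}\hat v$ and $\p_{w_i}\kappa$
vanish at every point of $B$ with $z_i=0$. Hence $\p_{w_i}$ also kills the
coordinates of $(t,\lambda)$ which were solved for in the proof of
Theorem~\ref{thm:regular}. So, in the coordinates $(z,\tau)$, the operator
$\p_{w_i}$ kills the map $B\to B_0$, and it kills the universal map $v$ away
from the nodes. Near the $i$th node the derivative of $v$ with respect to
$w''=y_i\ell(y_i)$, at a point with $y_i=0$ and $x_i\ne0$, is
$\omega\mapsto\p_{w_i}v(x_i\omega)$. So it vanishes, and the same holds with
$x_i$ and $y_i$ interchanged. By continuity all these derivatives vanish at
the nodes too. Now (a) follows from~\ref{dw}.

We prove~(iii). By Lemma~\ref{le:global} the section
$\sum_i\p_{w_i}\hat v(\omega_i)$ over the central fiber has the jump
$\frac14\bar\omega_i\cN_i$ at the $i$th node. So it is nonzero for every
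nonzero $\omega\in\C^k$. Hence there are finitely many points of $C$, other
than the nodes, whose values determine $\omega$. Extend them to smooth local
sections of $Q$. Extend the values of $\hat v$ along these sections to a
smooth function $W$ of $(z,w,t,\lambda)$. Then
$$
(z,w,t,\lambda)\mapsto(z,t,\lambda,W)
$$
is an immersion at the base point, so it has a smooth local left inverse.
The components of $\lambda$ are themselves smooth functions of values of the
universal map. This proves~(iii).
\end{proof}

\begin{example}\label{ex}\rm
Let $M=\C P^1\times\C P^1\times\C/(\Z+\ii\Z)$, with coordinates $X,Y,\zeta$.
The form
$$
\vartheta:=\frac{\bar Y\,d\bar X}{(1+|Y|^2)(1+|X|^2)^2}
$$
is smooth on $\C P^1\times\C P^1$. Define $J$ by requiring $dX$, $dY$ and
$d\zeta-\vartheta$ to be of type $(1,0)$. It is tamed by a product symplectic
form in which the spheres have large area. A map $(f,\zeta)$ is
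$J$-holomorphic if and only if $f$ is holomorphic and
$\bar\p\zeta=f^*\vartheta$. The linearized operator is triangular. In genus
zero its diagonal terms are onto, so every stable map of genus zero is regular.

The nodal curve $XY=0$, $\zeta=0$ is a stable map. By~(\ref{eq:N}) its
Nijenhuis vector is $4\p_\zeta$. So this regular stable map has no smooth, or
even Lipschitz, unfolding over a nodal family.

The logarithm can be seen directly. For $0<|z|<1$ the curve $XY=z$ has a
lift which is unique up to adding a constant to $\zeta$. On it $\zeta$ is a
function of $R=|X|^2$, with
$$
\frac{d\zeta}{dR}=\frac{\bar z}{(R+|z|^2)(1+R)^2}.
$$
Integrating from $0$ to $\infty$, we find that the values of $\zeta$ over the
points $(X,Y)=(0,\infty)$ and $(\infty,0)$ satisfy
$$
\zeta(0,\infty)-\zeta(\infty,0)
=\frac{\bar z\log|z|^2}{(1-|z|^2)^2}+\frac{\bar z}{1-|z|^2}.
$$
Either value can be used, together with $z$, as a coordinate on the family
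of lifts. The change from one coordinate to the other is $\ell$-smooth and is
not Lipschitz.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{CA} R.~Castellano:
Smoothness of Kuranishi atlases on Gromov--Witten moduli spaces,
arXiv:1511.04350.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta \& K.~Ono:
Exponential decay estimates and smoothness of the moduli space of
pseudoholomorphic curves, arXiv:1603.07026.

\bibitem{FO} K.~Fukaya \& K.~Ono:
Arnold conjecture and Gromov--Witten invariant,
{\em Topology} {\bf 38} (1999), 933--1048.

\bibitem{HWZ} H.~Hofer, K.~Wysocki \& E.~Zehnder:
Applications of polyfold theory I: the polyfolds of Gromov--Witten theory,
{\em Mem. Amer. Math. Soc.} {\bf 248} (2017).

\bibitem{MS} D.~McDuff \& D.A.~Salamon:
{\em $J$-holomorphic Curves and Symplectic Topology},
AMS Colloquium Publications, 2004.

\bibitem{ME} R.B.~Melrose:
{\em The Atiyah--Patodi--Singer Index Theorem}, A~K~Peters, 1993.

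\bibitem{PARDON} J.~Pardon:
Representability in non-linear elliptic Fredholm analysis,
arXiv:2401.00184.

\bibitem{PARKER} B.~Parker:
Holomorphic curves in exploded manifolds: regularity, arXiv:0902.0087.

\bibitem{RRS} J.W.~Robbin, Y.~Ruan \& D.A.~Salamon:
The moduli space of regular stable maps,
{\em Math. Z.} {\bf 259} (2008), 525--574; arXiv:1205.1662.

\bibitem{RS} J.W.~Robbin \& D.A.~Salamon:
A construction of the Deligne--Mumford orbifold,
{\em J. Eur. Math. Soc.} {\bf 8} (2006), 611--699, with a corrigendum in
{\bf 9} (2007); arXiv:math/0407090. Numbers refer to the version dated
12 October 2005.

\bibitem{SW} M.~Swaminathan:
Rel-$C^\infty$ structures on Gromov--Witten moduli spaces,
arXiv:1910.12264.

\end{thebibliography}
\end{document}
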